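\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dispersion on Trees, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-dispersion problem asks for $k$ nodes of a graph whose closest pair is as far apart as possible. For trees on $n$ nodes, Gawrychowski, Krasnopolsky, Mozes and Weimann solved it in $O(n)$ time through an intricate hierarchy of $\log^* n$ feasibility tests. We give a short proof of the same deterministic bound. Our algorithm contracts the tree once, without knowing the optimum. Whenever all parts of the contraction are waiting for a comparison with the optimum, it tests the median of the pending values on the partly contracted tree. The only tools we use without proof are median selection and balanced search trees.

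We also give a short, independent proof of their $O(n\log n)$ bound for the weighted feasibility test.
\end{abstract}

\section{Introduction}

\emph{Parametric search} solves an optimization problem by testing a sequence of guesses for the optimum. It usually costs at least a logarithmic factor more than a single test. Frederickson~\cite{F91a,F91b} removed this factor for the $k$-partitioning and $k$-center problems on trees, by making the test faster as the search narrows. Fern\'andez-Baca and Slutzki~\cite{FS} obtained linear bounds for a class of parametric problems on graphs of bounded treewidth, and Frederickson and Zhou~\cite{FZ} later reworked the partitioning algorithms.

Here we study \emph{dispersion}. Let $T$ be a tree with $n$ nodes and non-negative edge lengths, and let $d$ denote distance in $T$. A set of nodes is \emph{$\lambda$-dispersed} if $d(u,v)\ge\lambda$ for all distinct $u,v$ in the set. Fix $k$ with $2\le k\le n$, and call $\lambda$ \emph{feasible} if some $\lambda$-dispersed set has $k$ nodes.

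\begin{itemize}
\item \emph{The Dispersion Optimization Problem.} Compute the largest feasible value $\lambda^*$, and a $\lambda^*$-dispersed set of $k$ nodes.
\item \emph{The Dispersion Search Problem (feasibility test).} Decide whether a given $\lambda$ is feasible.
\end{itemize}

\noindent Bhattacharya and Houle~\cite{BH97} solved the second problem in $O(n)$ time and the first in $O(n\log n)$ time. The optimal bound is due to Gawrychowski, Krasnopolsky, Mozes and Weimann.

\begin{theorem}[\cite{GKMW}]\label{thm:main}
The dispersion optimization problem on a tree can be solved deterministically in $O(n)$ time.
\end{theorem}

Their proof, the only one we know of, builds $\log^* n$ successive tests. Each is obtained through heavy path decompositions, searches in sorted matrices and several kinds of caterpillar pruning. Each leaves exceptional fragments behind, and has to repair the information stored by its predecessor. Our proof needs none of these steps. It occupies Sections~\ref{sec:test} and~\ref{sec:linear}. Edge lengths are arbitrary non-negative reals, which we only add, subtract and compare.

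\vspace{0.04in}\noindent{\bf Our technique for the unweighted problem.}
We write the test as a single recurrence and evaluate it by tree contraction, treating $\lambda$ as an unknown. Two observations then give the theorem.

First, a contracted fragment acts on the state below it as a \emph{monotone} map, which is a step function except on one interval. Composing monotone step functions with $p$ and $q$ steps takes $O(p+q)$ time but leaves at most $\min(p,q)$ steps. The steps that disappear pay for the work, so the whole contraction takes linear time.

Second, the contraction need not be synchronized. If it is stuck in $A$ places, one test at the median of the pending values releases half of them. At such a moment, the number of comparisons still to be made and the cost of a test are both $A\cdot\mathrm{polylog}(2n/A)$. Summing over the scales of $A$ shows that the tests also take linear time.

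Several ingredients are borrowed. Simulating a parallel algorithm on an unknown parameter and testing medians is due to Megiddo~\cite{Meg}, and letting its parts advance at different speeds is due to Cole~\cite{Cole}. Accelerating the test with the parts already resolved is Frederickson's idea, on which~\cite{GKMW} also rests. Our main loop is closest to that of~\cite{FZ}, which steers the search by synthetic weights on sorted submatrices; we need neither weights nor matrices. The contraction scheme is standard~\cite{ADKP,MR}.

\vspace{0.04in}\noindent{\bf Our technique for the weighted problem.}
If nodes carry non-negative weights, we ask for total weight at least $W$ in place of $k$ nodes. Improving on~\cite{BH99}, the authors of~\cite{GKMW} gave an $O(n\log n)$ time test for this case, based on a data structure for batched operations on polylines, and proved a matching lower bound. In Section~\ref{sec:weighted} we derive the upper bound from Frank's algorithm for chordal graphs~\cite{Frank} and prefix sums. That section is not needed for Theorem~\ref{thm:main}.

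\section{A Linear Time Feasibility Test}\label{sec:test}

Root $T$ anywhere. Give every internal node a new leaf child at distance zero, to be chosen in its place, and split nodes with more than two children using edges of length zero. From now on $T$ has $n$ leaves, every internal node has exactly two children, and only leaves may be chosen. Let $h(v)$, the \emph{depth} of $v$, be its distance from the root.

Pairs are always ordered lexicographically. For a fixed $\lambda$, the \emph{state} $\sigma(v)$ is the largest pair $(|P|,\min_{u\in P}h(u))$ over all non-empty $\lambda$-dispersed sets $P$ of leaves in the subtree of $v$. A leaf has state $(1,h(v))$, and $\lambda$ is feasible iff the first coordinate of the root's state is at least $k$. This is the quantity optimized in~\cite{GKMW}. The recurrence below is, as far as we know, programming contest folklore.

\begin{lemma}\label{lem:rec}
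If the children of $v$ have states $(i,x)$ and $(c,a)$, then
\begin{equation}\label{eq:rec}
\sigma(v)=\begin{cases}
(i+c,\ \min(x,a)) & \text{if } x+a-2h(v)\ge\lambda,\\
(i+c-1,\ \max(x,a)) & \text{otherwise.}
\end{cases}
\end{equation}
A largest $\lambda$-dispersed set can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
By symmetry assume $x\le a$. Let $P_1,P_2$ attain the two states. Let $Q$ be any $\lambda$-dispersed set of leaves below $v$, with parts $Q_1,Q_2$ in the two subtrees. Then $|Q_1|\le i$, and equality forces $Q_1$ to contain a leaf of depth at most $x$. Likewise $|Q_2|\le c$, and equality forces a leaf of depth at most $a$.

In the first case of~\eqref{eq:rec}, this shows that no set beats $(i+c,x)$, and $P_1\cup P_2$ attains it.

In the second case the two equalities cannot both hold, so $|Q|\le i+c-1$. If $|Q|=i+c-1$ then one of them holds, so no set beats $(i+c-1,a)$. To attain this pair, delete from $P_1\cup P_2$ a leaf $u\in P_1$ of depth $x$. Every other $u'\in P_1$ satisfies $x+h(u')-2h(v)\ge d(u,u')\ge\lambda$. Hence $h(u')>a$, and since $a\ge x$, the leaf $u'$ is at distance at least $\lambda$ from all of $P_2$.

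Working bottom-up, we remember a shallowest leaf of each set and mark the deleted leaves. This takes constant time per node.
\end{proof}

\section{A Linear Time Algorithm for the Dispersion Problem}\label{sec:linear}

We maintain bounds $\lambda_1\le\lambda^*<\lambda_2$, initially $0$ and $\infty$, and compute the state of the root for a symbolic $\lambda$ ranging over the open interval $(\lambda_1,\lambda_2)$. Every real number in this computation has the form $s$ or $s+\lambda$, with $s$ known. A comparison therefore either does not depend on $\lambda$, or compares $\lambda$ with a known number $\mu$. We call the latter a \emph{question}. It is \emph{settled} if $\mu\notin(\lambda_1,\lambda_2)$, and its outcome is then the same throughout the interval. Testing a value $\mu\in(\lambda_1,\lambda_2)$ settles it: we set $\lambda_1=\mu$ if it is feasible, and $\lambda_2=\mu$ otherwise.

A computation moves past a question only when the question is settled. Since the interval only shrinks, \emph{whatever has been computed is correct for every $\lambda$ in the current interval.} Sections~\ref{sec:part} and~\ref{sec:pre} describe the computation and count its questions. Sections~\ref{sec:fast} and~\ref{sec:opt} show how to settle them.

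We use two textbook facts. The median of $m$ numbers can be found in $O(m)$ time~\cite{BFPRT}. A sorted list of length $m$ can be turned in $O(m)$ time into a balanced tree that supports search, split and join in $O(\log m)$ time~\cite{Tarjan}. We copy a tree node instead of modifying it, so split and join leave their arguments intact.

\subsection{Tree partitioning}\label{sec:part}

Let $b$ be a node in the subtree of $r$, possibly $r$ itself. The \emph{fragment} with \emph{top} $r$ and \emph{bottom} $b$ is the subtree of $r$ minus the proper descendants of $b$. In any partition of the nodes into fragments, the fragments again form a binary tree: a fragment is a leaf if its bottom is a leaf, and otherwise the two children of its bottom are the tops of its two child fragments.

A \emph{rake} has three inputs: a leaf fragment $L$, its sibling $D$ and their parent $C$. It replaces them by their union, which is a fragment with the top of $C$ and the bottom of $D$. Starting from single nodes, we perform in each round a maximal set of rakes with disjoint inputs, until one fragment remains. The \emph{level} of a rake is the number of its round.

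\begin{lemma}\label{lem:rakes}
There are $n-1$ rakes, at most $n(3/4)^{\ell-1}$ of them have level $\ell$, and they can all be listed in $O(n)$ time.
\end{lemma}

\begin{proof}
Each leaf fragment $L$ defines one possible rake. It shares inputs with at most three others: that of the sibling of $C$, and either that of $D$ or those of the children of $D$. So a maximal disjoint set contains at least a quarter of the possible rakes. Every rake reduces the number of leaf fragments by one, so round $\ell$ starts with at most $n(3/4)^{\ell-1}$ of them. A greedy scan performs the round in time proportional to this number.
\end{proof}

The list of rakes does not depend on $\lambda$, and we compute it in advance.

\subsection{The preprocessing}\label{sec:pre}

For every fragment $C$ we define a \emph{transfer map} $F_C$ on $\mathbb Z\times\mathbb R$ that takes the state of its bottom to the state of its top. For a single node it is the identity. Consider a rake of $L,D,C$. Applying $F_L$ to the state of the leaf at the bottom of $L$ gives the state $(c,a)$ of the top of $L$. Let $v$ be the bottom of $C$ and put $t=\lambda+2h(v)-a$. By~\eqref{eq:rec}, we may give the union the map $F_C\circ E\circ F_D$, where
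\[
E(i,x)=\begin{cases}
(i+c-1,\ \max(x,a)) & \text{if } x<t,\\
(i+c,\ \min(x,a)) & \text{if } x\ge t.
\end{cases}
\]
We use the term transfer map for any composition of zero or more maps of this form.

The pair $E(i,x)$ is non-decreasing in $x$ and lies between $(i+c-1,a)$ and $(i+c,a)$. Hence $E$ is non-decreasing on $\mathbb Z\times\mathbb R$, and so is every transfer map $F$. We can write $F(i,x)=(i+g(x),f(x))$, and we call $g$ the \emph{gain}. For $x\le x'$ we have $F(0,x)\le F(0,x')\le F(1,x)$, which says that
\begin{equation}\label{eq:mono}
g(x')=g(x)\text{ and }f(x)\le f(x'),\qquad\text{or}\qquad g(x')=g(x)+1\text{ and }f(x')\le f(x).
\end{equation}

\vspace{0.04in}\noindent{\bf Tables.}
A \emph{table} for $F$ is a partition of $\mathbb R$ into non-empty intervals $\{x:\alpha\le x<\beta\}$, called \emph{pieces}, on each of which $g$ is constant. On at most one of them, the \emph{identity piece}, $f(x)=x$. On each of the others $f$ is a known constant, the \emph{value} of the piece. We write $|F|$ for the number of pieces. The identity map has a table with one piece. Cutting at $a$ and $t$ gives a table for $E$ with at most three.

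We group the pieces into \emph{runs}. The identity piece is a run by itself, and the other runs are the maximal sequences of consecutive constant pieces with equal gain. By~\eqref{eq:mono} the gain changes at most once, so there are at most four runs, and $f$ is non-decreasing on each. A run stores its gain once, and keeps its pieces in a balanced tree that can be searched by endpoint or by value. Thus $F$ can be evaluated in logarithmic time.

To compose tables we need to merge sorted lists with few questions.

\begin{lemma}\label{lem:merge}
Two sorted lists with $m\ge2$ entries in total, each of the form $s$ or $s+\lambda$, can be merged in $O(m)$ time with $O(\log^2m)$ questions.
\end{lemma}

\begin{proof}
Break ties in favor of a fixed one of the two lists. If both are non-empty, set aside the entries in odd positions of the longer list, and recursively merge the at most $3m/4$ remaining entries. The place of each entry of the shorter list is now known up to one comparison with an entry that was set aside. These comparisons give at most $m$ numbers to be compared with $\lambda$. Ask about their median. Once it is settled, so are at least half of the numbers, and we repeat with the rest. This takes $O(m)$ time and $O(\log m)$ questions. The sizes in the recursion decrease geometrically, and the bounds follow.
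\end{proof}

\begin{lemma}\label{lem:compose}
Given tables for transfer maps $F$ and $G$ with $m=|F|+|G|$, we can build a table for $H=G\circ F$ with $O(\log^2m)$ questions. For some $\Delta\ge0$, the time is $O(\log m+\Delta)$ and $|H|\le m+3-\Delta$.
\end{lemma}

\begin{proof}
Let $f$ be the second coordinate of $F$. For each run $R$ of $F$ and each run $S$ of $G$, the set $X=\{x\in R:f(x)\in S\}$ is an interval, which we find by two searches. These at most $16$ intervals partition $\mathbb R$, and the gain of $H$ on $X$ is the sum of the gains of $R$ and $S$. We obtain the pieces of $H$ on a non-empty $X$ as follows.
\begin{enumerate}
\item \emph{$R$ is the identity piece.} Split off the pieces of $S$ that meet $X=R\cap S$, and clip the first and the last to $X$.
\item \emph{$S$ is the identity piece and $R$ is not.} Here $X$ is a union of pieces of $R$. Split them off.
\item \emph{Neither is an identity piece.} Here $X$ is a union of $p$ pieces of $R$, with values $a_1\le\dots\le a_p$. List them, and list the $q$ pieces of $S$ that meet $[a_1,a_p]$. Merge the values with the left endpoints of these $q$ pieces by Lemma~\ref{lem:merge}, putting endpoints first in ties. This locates every $a_i$ in a piece of $S$. Fuse the pieces of $R$ that land in the same piece of $S$, give each result the value of that piece, and build a tree on the at most $\min(p,q)$ results.
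\end{enumerate}
An identity piece arises only when both $R$ and $S$ are identity pieces, so $H$ has at most one. A constant number of joins assembles its runs. Let $\Delta$ be the sum of $\max(p,q)$ over all occurrences of case~3. The bounds on time and questions follow.

To bound $|H|$, say that the pieces split off or listed above are \emph{used}. Cases 1 and 2 produce as many pieces as they use, and case 3 produces at least $\max(p,q)$ fewer. It thus suffices to show that there are at most $m+3$ uses. A piece of $F$ is used at most once. A run $R$ uses a piece of $G$ at most once, and only if that piece meets $I_R$, the smallest interval containing $f(R)$. List the runs of $F$ with the larger gain from left to right, followed by the others from left to right. By~\eqref{eq:mono}, every point of each $I_R$ is at most every point of the next. So the at most four intervals $I_R$ meet successive ranges of pieces of $G$, each range starting no earlier than at the last piece of the previous one. This gives at most $|G|+3$ uses of pieces of $G$.
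\end{proof}

To \emph{process} a rake, we evaluate $F_L$, write down the table of $E$, and apply Lemma~\ref{lem:compose} twice.

\begin{lemma}\label{lem:work}
Processing a rake of level $\ell$ asks $O(\ell^2)$ questions, and the table of each of its inputs can be evaluated in $O(\ell)$ time. Apart from settling questions, processing all rakes takes $O(n)$ time.
\end{lemma}

\begin{proof}
The new table has at most $|F_C|+|F_D|+9-\Delta$ pieces, where $\Delta$ is now the total for the two compositions. By induction, all tables involved in a rake of level $\ell$ have at most $10\cdot2^\ell-9$ pieces. This gives the first two claims, and shows that the rake takes $O(\ell+\Delta)$ time. The levels of all rakes sum to $O(n)$ by Lemma~\ref{lem:rakes}. We start with $2n-1$ pieces, and every table is an input of at most one rake, so the values $\Delta$ sum to at most $(2n-1)+9(n-1)$.
\end{proof}

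\subsection{The feasibility test}\label{sec:fast}

We do not process the rakes level by level. A rake may start as soon as the tables of its three inputs exist, and it may pause at any question. At any moment, let $\Phi$ be the sum of the squared levels of all unfinished rakes, whether started or not. By Lemma~\ref{lem:work}, only $O(\Phi)$ questions are pending or still to be asked. The same quantity bounds the cost of a test.

\begin{lemma}\label{lem:fast}
While some rake is unfinished, any $\mu\in(\lambda_1,\lambda_2)$ can be tested in $O(\Phi)$ time.
\end{lemma}

\begin{proof}
The finished rakes define a partition of $T$ into fragments. We maintain a pointer from the top of each such fragment to its bottom and its table, at constant cost per rake. These tables are valid for $\lambda=\mu$, and paused rakes have not altered them. Traverse the tree of fragments bottom-up. The state of a fragment's bottom is that of a leaf or is given by~\eqref{eq:rec}, and one evaluation of the table gives the state of its top. Every fragment of the partition is one of the three inputs of an unfinished rake, and costs $O(\ell)$ time if that rake has level $\ell$.
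\end{proof}

\subsection{The algorithm for the optimization problem}\label{sec:opt}

Call an unfinished rake \emph{active} if the tables of its inputs exist. We keep the active rakes in a list, which takes constant time to update when a rake finishes. We repeat two steps.
\begin{enumerate}
\item Run every active rake, including those that become active meanwhile, until it finishes or reaches an unsettled question. Stop if all rakes are finished.
\item Each of the $A$ active rakes now waits on one number in $(\lambda_1,\lambda_2)$. Test the median of these numbers using Lemma~\ref{lem:fast}, and update $\lambda_1$ or $\lambda_2$.
\end{enumerate}

\begin{lemma}\label{lem:loop}
This loop finishes all rakes in $O(n)$ time.
\end{lemma}

\begin{proof}
The work inside the rakes is $O(n)$ by Lemma~\ref{lem:work}. An execution of step~2, together with the next scan of the list, costs $O(A+\Phi)=O(\Phi)$ and settles at least $A/2$ pending questions.

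Fix $j\ge1$ and consider the executions with $n/2^{j}<A\le n/2^{j-1}$. View the rakes as a tree, in which the parent of a rake is the one that takes its output. Levels strictly increase towards the root, and every unfinished rake is active or is an ancestor of an active one. So at most $A$ rakes of each level are unfinished. By Lemma~\ref{lem:rakes}, and since $(3/4)^3<1/2$, at each of these executions
\[
\Phi\;\le\;\sum_{\ell\le3j}\ell^2\cdot\frac{n}{2^{j-1}}\;+\;\sum_{\ell>3j}\ell^2\cdot n\Bigl(\frac34\Bigr)^{\ell-1}\;=\;O\Bigl(\frac{j^3n}{2^j}\Bigr).
\]
In particular, only $O(j^3n/2^j)$ questions remain at the first of them. Each settles more than $n/2^{j+1}$ questions, so there are $O(j^3)$ such executions, and together they cost $O(j^6n/2^j)$. The sum over all $j$ is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The loop ends with a table for the whole of $T$, with $O(n)$ pieces. The bottom of this fragment is a leaf $b$, and the root's state is $F_T(1,h(b))$. Evaluate this expression symbolically. It asks $O(\log n)$ questions, and the table itself tests each unsettled one in $O(\log n)$ time.

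The root now has the same state for all $\lambda\in(\lambda_1,\lambda_2)$. The interval contains values larger than $\lambda^*$, so all of its values are infeasible. Hence $\lambda^*=\lambda_1$. Finally, run Lemma~\ref{lem:rec} with $\lambda=\lambda^*$ and return any $k$ nodes of the resulting set.
\end{proof}

\section{The Weighted Dispersion Problem}\label{sec:weighted}

Now every node has a weight $w(v)\ge0$, and $\lambda$ is feasible if some $\lambda$-dispersed set has weight at least $W$. We keep the binary tree of Section~\ref{sec:test}. Its leaves inherit the weights and its internal nodes get weight zero; the algorithm below never chooses a node of weight zero.

Two distinct nodes \emph{conflict} if their distance is less than $\lambda$. Sort the nodes by non-increasing depth. Following Frank~\cite{Frank}, we make two passes. The forward pass computes
\[
y(v)=\max\Bigl(0,\ w(v)-\sum\{y(u): u\text{ precedes }v\text{ and conflicts with it}\}\Bigr).
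\]
The backward pass starts with $P=\emptyset$, and adds $v$ if $y(v)>0$ and $v$ conflicts with no node of $P$.

\begin{lemma}
$P$ is a $\lambda$-dispersed set of maximum weight.
\end{lemma}

\begin{proof}
Let $K(u)$ consist of $u$ and the later nodes that conflict with it. For two such later nodes $v,v'$, the four-point condition of tree metrics, applied to $u,v,v'$ and the root, gives
\[
d(v,v')+h(u)\le\max\bigl(d(u,v)+h(v'),\ d(u,v')+h(v)\bigr)<\lambda+h(u).
\]
So a $\lambda$-dispersed set $Q$ contains at most one node of $K(u)$. Since $w(v)\le\sum_{u:\,v\in K(u)}y(u)$, we get $w(Q)\le\sum_u y(u)\,|K(u)\cap Q|\le\sum_u y(u)$. For $Q=P$ both inequalities are tight: the first because $y>0$ on $P$, and the second because $P$ meets $K(u)$ whenever $y(u)>0$.
\end{proof}

\begin{theorem}[\cite{GKMW}]
The weighted feasibility test can be performed in $O(n\log n)$ time, and the weighted optimization problem can be solved in $O(n\log^2n)$ time.
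\end{theorem}

\begin{proof}
Split $T$ recursively, each time cutting an edge that leaves at most $3/4$ of the current component on either side. Every node takes part in $O(\log n)$ cuts, and every pair of nodes is separated by exactly one.

For each cut, list the nodes of either side by distance from the cut edge. We do this bottom-up, by an idea from~\cite{GKMW}. To sort a component by distance from one of its nodes $z$, recursively sort the side containing $z$ and merge the result with the stored list of the other side. This is linear in the size of the component, so all lists take $O(n\log n)$ time. It remains to implement the two passes in constant time per node of each cut.

Consider a cut whose lower side has top $r$ and nodes $v_1,\dots,v_q$, in the order of the forward pass. Their distances from $r$ are non-increasing. Hence each node $u$ of the upper side has indices $\alpha(u),\beta(u)\in\{1,\dots,q+1\}$ such that $u$ conflicts with $v_i$ iff $i\ge\alpha(u)$, and $u$ precedes $v_i$ iff $i\ge\beta(u)$. One scan of the sorted lists gives all $\alpha(u)$. One scan of the component in the order of the forward pass, which is handed down the recursion, gives all $\beta(u)$.

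When the forward pass reaches $u$, this cut contributes $\sum_{\alpha(u)\le i<\beta(u)}y(v_i)$ to its sum. This is either zero or a difference of two known prefix sums. Once $y(u)$ is computed, we add it to cell $\max(\alpha(u),\beta(u))$ of an array kept for the cut. When the pass reaches $v_i$, the cut contributes the total of cells $1,\dots,i$. These cells no longer change, so a running sum suffices. In the backward pass we keep, for either side, the least distance from $r$ to a chosen node on that side. This detects any conflict across the cut in constant time.

For the optimization problem we use, as in~\cite{GKMW}, the result of Frederickson and Johnson~\cite{FJ}: given a monotone test, the largest distance between two nodes of a tree that passes it can be found with $O(\log n)$ tests and $O(n\log n)$ additional time.
\end{proof}

\end{document}
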